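\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\Z{{\mathbb Z}}
\def\m{{\mathfrak m}}
\def\T{{\mathfrak T}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\pone}{\mathsf{1}}
\newcommand{\pe}{\mathsf{e}}
\newcommand{\pv}{\mathsf{v}}
\newcommand{\px}{\mathsf{x}}

\title{Rigidity of local transformations of classical knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A bracket replaces every crossing of a diagram with a linear combination of the two smoothings, the virtual crossing and a graph vertex. The coefficients may depend on a trait of the crossing and on a colouring of the diagram. The parity bracket, biquandle brackets, biquandle virtual brackets and parity-biquandle brackets have this form. We compute, over any commutative ring, the values on classical knots of all locally invariant brackets with finitely many coefficients. The value is always a product of local scalar weights and a specialization of the Jones polynomial. Hence no such bracket is picture-valued on a classical knot, and every biquandle bracket of a classical knot factors into a cocycle weight and a value of the Jones polynomial.

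For classical links, we show that no state model produces a planar picture. We also determine the functorial maps from the classical knot theory to itself which keep the underlying curve, and all derivations with classical values.
\end{abstract}

\section{Introduction}

The parity bracket of V.O. Manturov~\cite{M} takes values in linear combinations of $4$-valent graphs. For many virtual diagrams its value is the graph of the diagram itself, which proves that the diagram is minimal. One of the aims of parity theory is to obtain invariants of this kind for classical knots.

I. Nikonov~\cite{Nlt} placed the parity bracket in a general scheme of functorial maps. In this scheme each crossing is replaced with a tangle chosen according to a trait of the crossing. On a classical knot, however, a trait sees only the sign of the crossing~\cite{Nct}. The natural way round this difficulty is to colour the diagram. Unlike a trait, the colours at a crossing may change when the crossing takes part in a third Reidemeister move.

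Here are three examples. We draw a crossing with both strands directed upwards. We write $\pone$ for its oriented smoothing, $\pe$ for its unoriented smoothing, $\pv$ for the virtual crossing and $\px$ for a graph vertex.

\begin{example}[Biquandle brackets~\cite{NOR}]\label{exa:NOR}
Colour a diagram by a finite biquandle $X$. Replace a crossing with colours $x,y$ by
\[
A_{x,y}^{\pm1}\,\pone+B_{x,y}^{\pm1}\,\pe,
\]
where the exponent is the sign of the crossing and $A_{x,y}$, $B_{x,y}$ are units of a commutative ring. Under suitable conditions on the coefficients, the multiset of the normalized state sums over all colourings is an invariant. The Jones polynomial and the biquandle cocycle invariants are special cases. Biquandle virtual brackets~\cite{NOSY} have an additional term $\pv$.
\end{example}

\begin{example}[Parity-biquandle brackets~\cite{IM}]\label{exa:IM}
With a view to classical knots, D.P. Ilyutko and V.O. Manturov added a term $\px$ to the rule of Example~\ref{exa:NOR}. The state sum becomes a combination of graphs, considered modulo the second Reidemeister move and the removal of circles. This construction includes the parity bracket.
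\end{example}

\begin{example}[A picture on classical links]\label{exa:hopf}
Let $\varepsilon^2=0$. In a diagram of a two-component link, replace each self-crossing with $\pv$ and each mixed crossing $c$ with $\pv+\varepsilon\,\sgn(c)\,\px$. This rule respects the Reidemeister moves. The result is
\[
\delta^2+2\varepsilon\,lk\cdot H,
\]
where $\delta$ is the value of a circle, $lk$ is the linking number, and $H$ is the irreducible graph formed by two circles with one common vertex. Thus pictures can occur for classical links.
\end{example}

Among the questions of~\cite{Nlt} are the following two. Question~3 asks for brackets which depend both on a trait and on a colouring. Question~2 asks for a description of the functorial maps between two knot theories, above all from the classical theory to itself. We define the brackets of Question~3 and show that both classes are rigid.

\begin{center}
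\begin{tabular}{|p{2.2cm}|p{3.6cm}|p{3.9cm}|c|}
\hline
source & rule & result & Thm.\\
\hline
classical knots & $\pone,\pe,\pv,\px$; any ring & scalar weight times a value of the Jones polynomial & \ref{thm:main}\\
\hline
virtual links & $\pone,\pe,\px$; a domain & crossing changes followed by a parity bracket & \ref{thm:virtual}\\
\hline
classical links & planar pictures; any state model & a scalar & \ref{thm:planar}\\
\hline
tangles in a surface & classical tangles with the same curve; a domain & scalar weight times the map of an order & \ref{thm:functorial}\\
\hline
knots in a surface & derivations with classical values; any ring & connected summation & \ref{thm:derivation}\\
\hline
\end{tabular}
\end{center}

The main result is Theorem~\ref{thm:main}. It gives a negative answer to the problem of picture-valued invariants of classical knots within the class of brackets. It also shows that a biquandle bracket of a classical knot contains nothing beyond the Jones polynomial and a cocycle invariant (Corollary~\ref{cor:NOR}). Example~\ref{exa:hopf} shows that the theorem fails for links.

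The closest earlier work is the following. Nikonov~\cite{Nct} classified the traits of uncoloured diagrams, and our Proposition~\ref{prop:tribe} is a coloured version of his theorem for classical knots. The absence of nontrivial parities on classical knots is due to Ilyutko, Manturov and Nikonov~\cite{IMN}. W. Hoffer, A. Vengal and V. Winstein~\cite{HVW} studied products of biquandle brackets with cocycles, and showed that a bracket proposed by Yang reduces to the Jones polynomial on knots. The new difficulty here is that the coefficients of a bracket need not form a trait. We show that in a third move they can change only by a term of higher order, and then apply Nakayama's lemma.

Our results concern \emph{locally invariant} rules, whose invariance is checked in the disc of each move. We make no claim about non-local constructions, or about variants in which graphs are subject to other relations. The definition of~\cite{IM} is modified in~\cite{IM2}, and our theorems apply to such modifications only as far as they fit Definition~\ref{def:rule}.

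The paper is organized as follows. Section~\ref{sec:colourings} defines labels of crossings and local rules, and describes the tribes of a coloured classical knot. Section~\ref{sec:brackets} is devoted to brackets. Section~\ref{sec:planar} treats planar pictures of classical links, and Section~\ref{sec:classical} treats rules with classical values. We end with open questions. Appendix~\ref{app:basis} gives bases of the modules of pictures, and Appendix~\ref{app:triangle} lists the states of a triangle.

\section{Crossings of coloured diagrams}\label{sec:colourings}

\subsection{Colourings and labels}

Diagrams are oriented. The Reidemeister moves $\Omega_1,\Omega_2,\Omega_3$ are taken with all orientations. A crossing is a \emph{kink} if a decreasing move $\Omega_1$ can be applied to it. Two crossings are \emph{partners} if a decreasing move $\Omega_2$ can be applied to them. The three crossings of a move $\Omega_3$ form a \emph{triangle}.

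\begin{definition}
A \emph{colouring system} on the diagrams of a link or a tangle assigns a set $Col(D)$ to each diagram $D$, and a bijection $Col(D)\to Col(D')$ to each Reidemeister move $D\to D'$. Inverse moves must give inverse bijections. A pair $(D,\chi)$ with $\chi\in Col(D)$ is a \emph{coloured diagram}.
\end{definition}

\begin{definition}
Let $\Lambda$ be a set with an involution $*$. A \emph{label} is a function $\lambda$ from the crossings of coloured diagrams to $\Lambda$ such that
\begin{enumerate}
\item a move does not change the labels of the crossings which take no part in it;
\item $\lambda(c')=\lambda(c)^*$ for any partners $c,c'$.
\end{enumerate}
\end{definition}

No condition is imposed on the crossings of a triangle.

\begin{example}
\begin{enumerate}
\item Let each $Col(D)$ be a point. The universal trait is a signed index~\cite[Section~2.2]{Nlt}, so it is a label. Every trait is a function of it.
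\item Let $Col(D)$ be the set of colourings of the semiarcs by a biquandle. Put $\lambda(c)=(\sgn(c),x,y)$, where $x$ and $y$ are the colours of the under- and the over-semiarc on the left side of $c$. This is a label with $(\pm,x,y)^*=(\mp,x,y)$.
\item A pair of labels is a label. So a trait can be combined with a colouring.
\end{enumerate}
\end{example}

\subsection{Local rules}

Let $R$ be a commutative ring and $\delta\in R$. A $4$-valent graph is \emph{framed} if the half-edges at each vertex are split into two pairs of opposite ones. We allow univalent ends and circles without vertices. We use the following $R$-modules of objects with $2n$ fixed ends.
\begin{itemize}
\item $\mathcal G_n$ is generated by abstract framed graphs, modulo $\Omega_2$ and the move $O_\delta$, which replaces a circle with the factor $\delta$.
\item $\mathcal P_n$ is generated by isotopy classes of flat diagrams in a disc, modulo $\Omega_2$ and the move $O_\delta$ for circles that bound an empty disc.
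\item $\mathcal G_n^1$ and $\mathcal P_n^1$ are the quotients of these modules by $\Omega_1$.
\item $\mathcal K_n$ is the free module on the isotopy classes of classical tangles in a ball.
\end{itemize}
Generators of the first four modules are called \emph{pictures}. Irreducible pictures form a basis of each of them (Proposition~\ref{prop:basis}).

\begin{definition}\label{def:rule}
Choose one of these families of modules and a unit $w\in R$. A \emph{rule} $\tau$ assigns to each element of $\Lambda$ an element of the module with four ends. We write $\tau(c)$ for $\tau(\lambda(c))$.

The rule is \emph{locally invariant} if the following holds for each move of coloured diagrams. When $\tau(c)$ is substituted for every crossing $c$ in the disc of the move, the two sides give the same element. For $\Omega_1$ this is required up to the factor $w^{\sgn(c)}$ on the side with the kink.
\end{definition}

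Let $f_\tau(D,\chi)$ be the result of the substitution at all crossings, multiplied by $w^{-wr(D)}$, where $wr$ is the writhe. For a locally invariant rule it is an invariant of coloured diagrams.

\begin{definition}
A \emph{bracket} is a locally invariant rule with values in $\mathcal G_2$ or $\mathcal G_2^1$ which has the form
\[
\tau(c)=a(c)\,\pone+b(c)\,\pe+g(c)\,\pv+h(c)\,\px .
\]
\end{definition}

The axioms in Examples~\ref{exa:NOR} and~\ref{exa:IM} are local invariance conditions. It is enough to impose them for a generating set of oriented moves, because the other moves are compositions of these inside a disc~\cite{P}.

\subsection{Tribes of a classical knot}

\begin{definition}[cf.~\cite{Nct}]
Consider the equivalence relation on the crossings of coloured diagrams generated by two requirements. A crossing is equivalent to its image under any move that does not eliminate it, and partners are equivalent. The classes are called \emph{tribes}.
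\end{definition}

\begin{proposition}\label{prop:tribe}
All crossings of a coloured diagram of a classical knot belong to one tribe.
\end{proposition}

\begin{proof}
We may work on the sphere. Indeed, passing an arc through infinity amounts to sweeping it over the diagram, and this eliminates none of the original crossings.

Suppose first that two crossings $c,c'$ lie on an overpass. This means an embedded arc $\alpha$ which starts at a point $p$ just before $c$, ends just after $c'$, and passes over at all its crossings. Let $\beta$ be the arc of the knot which joins the under-branches of $c$ and $c'$ and does not contain $\alpha$.

We deform $\alpha$ by a generic homotopy, fixed near its ends and near $c$ and $c'$, which never takes $\alpha$ across $p$. We draw $\alpha$ above the rest of the knot, and at its self-crossings we put the earlier branch on top. The heights at any triple point are then linearly ordered, so the homotopy is a sequence of Reidemeister moves. The crossings $c$ and $c'$ survive it.

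First create two crossings of $\alpha$ with $\beta$ next to $c$, so that each of them is a partner of the previous one. One of them, $k$, has the sign opposite to that of $c'$. Slide $k$ along $\beta$ until it is next to $c'$, keeping a short piece of $\alpha$ at $k$ transverse to $\beta$. The sphere without $p$ is simply connected. So we can shrink the part of $\alpha$ between $k$ and $c'$ to a short arc, and move the other parts of $\alpha$ off the resulting bigon. Now $k$ and $c'$ are partners.

Thus $c$ and $c'$ are equivalent in the final coloured diagram. Reversing the moves, we see that they are equivalent in the original one. The mirror argument applies to two crossings on an underpass.

For arbitrary $c,c'$, push a finger of the over-strand of $c$ over the diagram until it crosses the under-strand of $c'$ next to $c'$. Let $k$ be a crossing at the tip of the finger. Then $c,k$ lie on an overpass and $k,c'$ lie on an underpass.
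\end{proof}

\begin{remark}\label{rem:tribe}
Kinks and configurations for all oriented moves can be added to a diagram without eliminating a crossing. So a tribe of a classical knot contains kinks, and contains the crossings of a move of any given type. If it contains one crossing of a coloured diagram, it contains all of them.
\end{remark}

\section{Brackets}\label{sec:brackets}

\subsection{Invariance conditions}

A bracket with values in $\mathcal G_2$ gives one with values in $\mathcal G_2^1$. So the equations below, which we obtain in $\mathcal G^1_n$, hold in both cases.

Let $a,b,g,h$ be the coefficients of a crossing and $a^*,b^*,g^*,h^*$ those of a partner. A partner can be created in any of the four corners of the crossing, and its label is the same in all cases. The parallel and the antiparallel move $\Omega_2$ give
\begin{gather}
aa^*+gg^*+hh^*=1=bb^*+gg^*+hh^*,\label{eq:A1}\\
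ag^*+ga^*=bg^*+gb^*=ah^*+ha^*=bh^*+hb^*=gh^*+hg^*=0,\label{eq:A2}\\
ab^*+ba^*+\delta aa^*=0.\label{eq:A3}
\end{gather}

Now let $c_1,c_2,c_3$ be a triangle. At $c_i$, one smoothing joins the two sides of the triangle to each other. Denote its coefficient by $n_i$, and the coefficient of the other smoothing by $o_i$. Thus $\{n_i,o_i\}=\{a(c_i),b(c_i)\}$. Primes refer to the corresponding crossings after the move. The new triangle occupies the opposite corner at each crossing, so $n_i$ and $n_i'$ belong to the same smoothing.

\begin{lemma}\label{lem:third}
For $\{i,j,k\}=\{1,2,3\}$ the following equations hold, as well as those obtained by exchanging primed and unprimed letters:
\begin{gather}
g_1g_2g_3=g_1'g_2'g_3',\quad h_ig_jg_k=h_i'g_j'g_k',\quad h_1h_2h_3=h_ih_jg_k=0,\label{eq:B1}\\
o_ig_jg_k=o_i'g_j'g_k',\quad o_ih_jh_k=o_i'h_j'h_k',\quad o_ig_jh_k=o_i'h_j'g_k',\label{eq:B2}\\
g_i'o_j'o_k'=n_i(g_jo_k+o_jg_k),\quad h_i'o_j'o_k'=n_i(h_jo_k+o_jh_k),\label{eq:B3}\\
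n_i(o_jo_k+g_jg_k+h_jh_k)=n_i'(o_j'o_k'+g_j'g_k'+h_j'h_k'),\label{eq:B4}\\
o_1'o_2'o_3'=\delta n_1n_2n_3+\sum_{i=1}^3(o_i+g_i+h_i)n_jn_k.\label{eq:B5}
\end{gather}
\end{lemma}

The proof is a comparison of coefficients. It is given in Appendix~\ref{app:triangle}.

\subsection{Types of crossings}

In this subsection $R$ is a local ring with maximal ideal $\m$. We call a crossing \emph{smooth} if $a$ or $b$ is a unit, and \emph{transversal} otherwise.

\begin{lemma}\label{lem:second}
\begin{enumerate}
\item For a smooth crossing, $a,b,a^*,b^*$ are units and $aa^*=bb^*$. The element $z=b/a$ satisfies
\[
z^2+\delta z+1=0,\qquad (z^2-1)g=(z^2-1)h=0 .
\]
Each of the ratios $g/a$, $g/b$, $h/a$, $h/b$ changes its sign when we pass to a partner.
\item For a transversal crossing, $g$ or $h$ is a unit. If $h$ is a unit, so is $h^*$. If $g$ is a unit, so is $g^*$, and the ratios $a/g$, $b/g$, $h/g$ change their signs when we pass to a partner.
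\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ be a unit; the case of $b$ is symmetric. By~\eqref{eq:A2}, $g^*$ and $h^*$ are multiples of $a^*$, so $a^*$ is a unit by~\eqref{eq:A1}. Hence $bb^*=aa^*$ is a unit, and the sign changes follow from~\eqref{eq:A2}. Dividing~\eqref{eq:A3} by $aa^*$ gives $z^{-1}+z+\delta=0$. Comparing $g^*=-ga^*/a$ with $g^*=-gb^*/b$ gives $(z^2-1)g=0$, and the same applies to $h$.

If $a,b\in\m$, then $g$ or $h$ is a unit by~\eqref{eq:A1}. If $g$ is a unit, then $(a^*,b^*,h^*)=-(g^*/g)(a,b,h)$ by~\eqref{eq:A2}, and $g^*$ is a unit by~\eqref{eq:A1}. The case of $h$ is the same.
\end{proof}

\begin{lemma}\label{lem:types}
The crossings of a tribe are all smooth or all transversal. No triangle has exactly one transversal crossing.
\end{lemma}

\begin{proof}
Partners have the same type by Lemma~\ref{lem:second}. Consider a triangle and compute modulo $\m$. Then $o_i,n_i\ne0$ for a smooth crossing, while $o_i=n_i=0$ and $(g_i,h_i)\ne(0,0)$ for a transversal one.

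Suppose that only $c_1$ is transversal, say with $g_1\ne0$; the case $h_1\neq0$ is the same. By~\eqref{eq:B3},
\[
g_2'o_1'o_3'=n_2g_1o_3\ne0,\qquad g_3'o_1'o_2'=n_3g_1o_2\ne0 .
\]
So $o_1'g_2'g_3'\ne0$. This contradicts~\eqref{eq:B2}, since $o_1=0$.

Suppose that exactly $c_1,c_2$ are transversal. By~\eqref{eq:B2}, $o_3'\ne0$ and both pairs $(g_1',h_1')$, $(g_2',h_2')$ are nonzero. Since $n_1=0$, \eqref{eq:B3} gives $g_1'o_2'o_3'=h_1'o_2'o_3'=0$. Hence $o_2'=0$, and similarly $o_1'=0$. So the types are preserved.

The same arguments apply to the inverse move. It remains to exclude three transversal crossings on one side and three smooth ones on the other. This is done by~\eqref{eq:B5}.
\end{proof}

For a smooth crossing put $q(c)=b/a$ if $c$ is positive and $q(c)=a/b$ if $c$ is negative. This is the coefficient of the $B$-smoothing divided by that of the $A$-smoothing. Partners have the same $q$.

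Number the crossings of a triangle so that $c_2$ is the crossing of the top and the bottom strand. Up to orientations and the mirror image, the move is $\sigma_1\sigma_2\sigma_1\to\sigma_2\sigma_1\sigma_2$. So, for a triangle of smooth crossings,
\[
n_1/o_1=p_1,\qquad n_2/o_2=p_2^{-1},\qquad n_3/o_3=p_3,
\]
where $p_i=q(c_i)^{\pm1}$. The exponent is common to the three crossings and to both sides of the move.

\begin{lemma}\label{lem:kappa}
Suppose that $g=h=0$ at all crossings of a triangle, before and after the move. Put $\kappa=o_1'o_2'o_3'/(o_1o_2o_3)$. Then
\[
p_1'=p_1/\kappa,\quad p_2'=\kappa p_2,\quad p_3'=p_3/\kappa,\qquad
\kappa=1-(1-p_1/p_2)(1-p_1p_3).
\]
If $\delta^2-4$ is a unit, then $\kappa=1$. Otherwise $1-p_1p_3\in\m$.
\end{lemma}

\begin{proof}
The first three formulas are~\eqref{eq:B4}. Put $z_i=n_i/o_i$. By~\eqref{eq:B5},
\[
\kappa=z_1z_2+z_1z_3+z_2z_3+\delta z_1z_2z_3 .
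\]
Substituting $\delta z_1=-z_1^2-1$, we get $\kappa=1-(1-z_1z_2)(1-z_1z_3)$.

All $p_i$ and $p_i'$ are roots of $z^2+\delta z+1$. Put $p=p_1$, so that $\delta^2-4=(p-p^{-1})^2$. If this element lies in $\m$, then all roots are congruent to $p$ and to $p^{-1}$. Hence $1-p_1p_3\in\m$.

If it is a unit, then $p$ and $p^{-1}$ are the only roots, because $R$ is local. So $\kappa\ne1$ requires $p_2=p^{-1}$ and $p_3=p$. Then $p_2'=2p-p^3$. This differs from $p$ and from $p^{-1}$ by the units $p(1-p^2)$ and $-p^{-1}(1-p^2)^2$, a contradiction.
\end{proof}

\subsection{Brackets of classical knots}

Let $V_K(t)$ be the Jones polynomial, normalized by $V=1$ for the unknot.

\begin{theorem}\label{thm:main}
Let $\tau$ be a bracket on the coloured diagrams of a classical knot $K$. Suppose that the set of labels is finite or that $R$ is Noetherian. For each coloured diagram $(D,\chi)$ with at least one crossing there is a decomposition $R=R_1\times R_2$ with the following properties.
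\begin{enumerate}
\item Over $R_1$, all crossings have $g=h=0$ and the same value $q$ of $q(c)$, and
\[
f_\tau(D,\chi)=\delta\,\varphi\,V_K(q^2),\qquad \varphi=(-qw)^{-wr(D)}\prod_c a(c).
\]
\item Over $R_2$, all $g(c)$ are units, and
\[
f_\tau(D,\chi)=\delta\,\varphi,\qquad \varphi=g_0^{-wr(D)}\prod_c g(c),
\]
where $g_0$ is the coefficient $g$ of a positive kink added to $D$.
\end{enumerate}
In particular, no graph with a vertex occurs in $f_\tau(D,\chi)$.
\end{theorem}

\begin{proof}
Let $\T$ be the tribe of the crossings of $(D,\chi)$; see Proposition~\ref{prop:tribe} and Remark~\ref{rem:tribe}. In Steps 1--5 we assume that $R$ is local. By Lemma~\ref{lem:types}, the crossings of $\T$ are all smooth (Steps 1--3) or all transversal (Steps 4--5). The ideals introduced below are finitely generated by hypothesis.

\medskip
\emph{Step 1: in the smooth case $g=h=0$ on $\T$.}
We treat $g$; the argument for $h$ is identical. If $\delta^2-4$ is a unit, so is $z^2-1$, and $g=0$ by Lemma~\ref{lem:second}. Otherwise all ratios $n_i/o_i$ are congruent modulo $\m$ to the same element $\zeta=\pm1$.

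Let $I$ be the ideal generated by all $g(c)$, $c\in\T$. In a triangle put $u_i=g_i/o_i$ and $\kappa=o_1'o_2'o_3'/(o_1o_2o_3)$. Equation~\eqref{eq:B3} and its reverse give, modulo $\m I$,
\[
\kappa u_i'\equiv\zeta(u_j+u_k),\qquad u_i\equiv\zeta\kappa(u_j'+u_k').
\]
Substituting the first congruence into the second, we obtain
\begin{equation}\label{eq:sum}
u_1+u_2+u_3\equiv0,\qquad \kappa u_i'\equiv-\zeta u_i .
\end{equation}
So the property $g(c)\in\m I$ is preserved by third moves. It also passes to partners. Hence it holds for all crossings of $\T$ if it holds for one.

Take a kink $c_1\in\T$ and push a strand over its loop by a move $\Omega_2$. The new crossings $c_2,c_3$ are partners and form a triangle with $c_1$. The reflection exchanging $c_2$ and $c_3$ reverses both strands. So $o_2$ and $o_3$ are both coefficients of $\pone$ or both coefficients of $\pe$. By Lemma~\ref{lem:second}, $u_2+u_3=0$, and then $u_1\in\m I$ by~\eqref{eq:sum}.

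Thus $I=\m I$, and $I=0$ by Nakayama's lemma.

\medskip
\emph{Step 2: $q$ is constant on $\T$.}
Let $J$ be the ideal generated by the differences $q(c)-q(c')$, $c,c'\in\T$. In any triangle $1-p_1/p_2\in J$. So $\kappa\equiv1\pmod{\m J}$ by Lemma~\ref{lem:kappa}, and a third move does not change $q(c)$ modulo $\m J$. Partners have equal $q$. Hence $q$ is constant on $\T$ modulo $\m J$. This means $J=\m J$, and so $J=0$.

\medskip
\emph{Step 3: the value in the smooth case.}
The coefficient of the $A$-smoothing is $a(c)$ at a positive crossing and $a(c)/q$ at a negative one. Let $n_-$ be the number of negative crossings. Then
\[
f_\tau(D,\chi)=w^{-wr(D)}\prod_c a(c)\cdot q^{-n_-}\sum_s q^{B(s)}\delta^{|s|},
\]
where the state $s$ has $B(s)$ smoothings of type $B$ and $|s|$ circles, and $\delta=-q-q^{-1}$. Kauffman's formula~\cite{K}, with $q=A^{-2}$, reads
\[
q^{-n_-}\sum_s q^{B(s)}\delta^{|s|}=(-q)^{-wr(D)}\,\delta\,V_K(q^2).
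\]
This gives the first formula of the theorem.

\medskip
\emph{Step 4: the coefficients in the transversal case.}
By~\eqref{eq:B1}, at most one crossing of a triangle has a unit $h$. If $h_i$ is a unit, then $g_j,g_k$ are units, and so $h_i'$ is a unit by~\eqref{eq:B1}. The property of having a unit $h$ also passes to partners. It therefore holds on all of $\T$ or nowhere on it. Since $\T$ contains a triangle, it holds nowhere. So all $g(c)$ are units.

By~\eqref{eq:B1} and~\eqref{eq:B2}, a third move preserves $h_i/g_i$ and $o_i/g_i$. By~\eqref{eq:B4} it preserves
\[
\frac{n_i}{g_i}\Bigl(1+\frac{o_jo_k+h_jh_k}{g_jg_k}\Bigr).
\]
The second factor is a unit and is itself preserved, so $n_i/g_i$ is preserved too. Together with Lemma~\ref{lem:second}, this shows that there are $\alpha,\beta,\gamma\in\m$ such that
\[
\tau(c)=g(c)\,\tau_0(c),\qquad \tau_0(c)=\pv+\sgn(c)(\alpha\,\pone+\beta\,\pe+\gamma\,\px)
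\]
for all $c\in\T$.

Equations~\eqref{eq:A1}--\eqref{eq:A3} give $\alpha^2=\beta^2$, $2\alpha\gamma=2\beta\gamma=0$ and $2\alpha\beta+\delta\alpha^2=0$. In a positive braid-like triangle, $o_1,n_2,o_3$ are coefficients of $\pone$. There~\eqref{eq:B3} gives $\alpha^2=2\alpha^2$, and~\eqref{eq:B1} gives $\gamma^2=0$. Hence
\begin{equation}\label{eq:nil}
\alpha^2=\beta^2=\gamma^2=2\alpha\beta=2\alpha\gamma=2\beta\gamma=0 .
\end{equation}
If the bracket takes values in $\mathcal G_2$, then invariance under $\Omega_1$ forces $\gamma=0$.

\medskip
\emph{Step 5: the value in the transversal case.}
By~\eqref{eq:A1} and~\eqref{eq:nil}, $gg^*=1$. By~\eqref{eq:B1}, the product $g_1g_2g_3$ is preserved by third moves. All oriented moves occur in $\T$. So the rule $\tau_0$, which depends only on signs, is invariant under $\Omega_2$ and $\Omega_3$ on the diagrams of every knot.

Let $Z$ be the state sum of $\tau_0$, and put $\theta=\delta\alpha+\beta+\gamma$. A kink multiplies $Z$ by $1\pm\theta$, and $\theta^2=0$. Change crossings of $D$ to obtain a diagram $D'$ of the unknot. Then $Z(D')=\delta(1+wr(D')\theta)$.

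In the expansion of $Z$, the terms of degree at least two in $\alpha,\beta,\gamma$ are annihilated by $2$, by~\eqref{eq:nil}. So they do not depend on the signs of the crossings. The terms of degree one add up to $wr\cdot\theta\delta$. Hence
\[
Z(D)=Z(D')+(wr(D)-wr(D'))\,\theta\delta=\delta(1+\theta)^{wr(D)} .
\]
Since $w=g_0(1+\theta)$, this is the second formula of the theorem.

\medskip
\emph{Step 6: arbitrary rings.}
Fix $c\in\T$. In each localization of $R$ at a prime ideal, $g(c)$ is zero or a unit. So $g(c)$ and $g(c)^2$ generate the same ideal, and this ideal is generated by an idempotent. Let $R=R_1\times R_2$ be the corresponding decomposition, with $g(c)=0$ in $R_1$. All assertions hold in every localization of $R_1$ and of $R_2$, and hence over these rings.
\end{proof}

\begin{remark}
The weight $\varphi$ is itself unchanged by moves of coloured diagrams. In the first case this follows from $aa^*=1$, $\kappa=1$ and the value $a=(-qw)^{\pm1}$ at a kink. In the second case it follows from Step~5.
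\end{remark}

\subsection{Biquandle brackets}

For a biquandle $2$-cocycle $\phi$ with values in the units of $R$, the weight of a colouring is $\Phi_\phi(D,\chi)=\prod_c\phi(x_c,y_c)^{\sgn(c)}$. The multiset of these weights is the cocycle invariant~\cite{CES}.

\begin{corollary}\label{cor:NOR}
Let $(A,B)$ be a bracket of a finite biquandle over any commutative ring, as in Example~\ref{exa:NOR}. Then $\phi(x,y)=A_{x,y}/A_{x,x}$ is a $2$-cocycle. The value of the bracket on a coloured classical knot $(K,\chi)$ is
\[
\delta\cdot\Phi_\phi(K,\chi)\cdot V_K\bigl(B_{x,x}^2/A_{x,x}^2\bigr),
\]
where $x$ is any colour used by $\chi$.
\end{corollary}

\begin{proof}
The product $\prod_c A_{x_c,y_c}^{\sgn(c)}$ is invariant under $\Omega_2$. The coefficient of the identity tangle in the positive braid-like move $\Omega_3$ shows that it is invariant under this move, and hence under all third moves.

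A positive kink with its loop on the right of a semiarc of colour $x$ has the colours $(x,x)$. Sliding it through a crossing by moves $\Omega_2$ and $\Omega_3$, we see that $A_{x,x}$ is constant along each strand. A third move keeps the under-strand of each crossing. So $\phi$ satisfies the cocycle equation, and $\phi(x,x)=1$.

Now apply Theorem~\ref{thm:main} after adding such a kink. Here $g=0$, so $R=R_1$. The kink gives $q=B_{x,x}/A_{x,x}$ and $-qw=A_{x,x}$. Hence $\varphi=\Phi_\phi$.
\end{proof}

\subsection{Brackets of virtual links}

The notions of parity and order from~\cite{Nlt} make sense for coloured diagrams. Both are functions with values in $\{0,1\}$ which are constant on tribes. A \emph{parity} vanishes on kinks and has an even sum on each triangle. An \emph{order} $\omega$ has no triangle with $\omega(c_1)=\omega(c_3)\ne\omega(c_2)$, where $c_2$ is the crossing of the top and the bottom strand. Switching the crossings with $\omega=1$ gives the functorial map of the order.

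\begin{theorem}\label{thm:virtual}
Let $R$ be an integral domain. Let $\tau$ be a bracket with values in $\mathcal G_2$ and with $g=0$, defined on the coloured diagrams of a virtual link. Then there are a root $q$ of $z^2+\delta z+1$, a parity, and an order $\omega$ on the even crossings, such that up to a unit factor
\[
\tau(c)=\begin{cases}
\px, & c\text{ odd},\\
(A\text{-smoothing})+q\,(B\text{-smoothing}), & c\text{ even},\ \omega(c)=0,\\
(B\text{-smoothing})+q\,(A\text{-smoothing}), & c\text{ even},\ \omega(c)=1.
\end{cases}
\]
\end{theorem}

Thus, up to local scalar weights, the bracket is the parity bracket of the diagram in which the crossings with $\omega=1$ are switched.

\begin{proof}
In $\mathcal G_2$ the pictures with a loop are irreducible. Their coefficients in the moves $\Omega_2$ give $ah^*=bh^*=ha^*=hb^*=0$. So by~\eqref{eq:A1}, either $h=0$ and $a,b$ are units, or $h$ is a unit and $a=b=0$. Call the crossing odd in the second case. A kink is even, by invariance under $\Omega_1$.

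Apply the lemmas above over the field of fractions. By Lemma~\ref{lem:types} and $h_1h_2h_3=0$, we have defined a parity. For even crossings, $q(c)\in\{q,q^{-1}\}$, where $q$ is the value at a chosen kink.

A triangle with two odd crossings preserves $q(c)$ at the even one, by~\eqref{eq:B2} and~\eqref{eq:B4}. In an even triangle $\kappa=1$ by Lemma~\ref{lem:kappa}. So the three values are preserved and $(1-p_1/p_2)(1-p_1p_3)=0$, which excludes $p_1=p_3\ne p_2$. Put $\omega(c)=0$ exactly when $q(c)=q$.
\end{proof}

\section{Planar pictures of classical links}\label{sec:planar}

The rule of Example~\ref{exa:hopf} uses virtual crossings. Without them there are no pictures for links either. This holds for a wider class of rules, and the reason is the standard fact that a closed diagram can be pulled across a strand.

A \emph{state model} consists of a finite nonempty set $X$ and an element of $\mathcal P_2$ (or of $\mathcal P_2^1$) for each sign of a crossing and each assignment of elements of $X$ to its four ends. The value of a tangle with coloured ends is the sum over all colourings of its inner semiarcs. We require that these values be invariant under $\Omega_2$ and $\Omega_3$.

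\begin{theorem}\label{thm:planar}
The value of a state model on a classical link is a multiple of the empty picture. The same holds for each colouring separately, for any locally invariant rule with values in $\mathcal P_2$ or $\mathcal P_2^1$ defined on all tangles coloured by a nonempty biquandle.
\end{theorem}

\begin{proof}
Let $\ell$ be a vertical arc with both ends of the same colour. Place a link diagram $D$ to the left of $\ell$, and pass $\ell$ over $D$ by moves $\Omega_2$ and $\Omega_3$. We obtain an equation
\[
F\sqcup\ell=\ell\sqcup F'
\]
in $\mathcal P_1$ or $\mathcal P_1^1$. Here $F$ is the value of $D$. For a state model $F'=F$, and for a biquandle rule $F'$ is the value of $D$ with another colouring.

Expand $F$ and $F'$ in irreducible pictures. If $P$ runs over the nonempty irreducible closed pictures, then $\ell$, $P\sqcup\ell$ and $\ell\sqcup P$ are distinct irreducible pictures. They are linearly independent by Proposition~\ref{prop:basis}. So no nonempty $P$ occurs in $F$.
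\end{proof}

The proof applies to any planar skein theory in which these three families of elements are independent.

\begin{corollary}
A bracket with $g=0$, defined on all tangles coloured by a nonempty biquandle, takes scalar values on all classical links.
\end{corollary}

\begin{proof}
When $g=0$, every state in the disc of a move is planar. Among the irreducible pictures that arise from a given move, two are isotopic exactly when they are isomorphic as graphs with numbered ends; see Appendix~\ref{app:triangle}. So the rule is locally invariant with values in $\mathcal P_2$ or $\mathcal P_2^1$. The value in graphs is the image of the planar value.
\end{proof}

\section{Rules with classical values}\label{sec:classical}

In this section the rules take values in $\mathcal K_2$, and $w=1$. The diagrams lie in an oriented surface.

We regard a crossing as a tangle $\sigma$ and denote the switched crossing by $\bar\sigma$. Vertical composition of tangles is written as a product, and horizontal composition as $\oplus$. Passing to the mirror image if necessary, we assume that the Conway fraction of $\sigma$ is $1$.

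\subsection{Functorial maps}

We say that a rule \emph{keeps the underlying curve} if every tangle occurring in it consists of two arcs, each joining opposite ends. Such a rule turns a knot diagram into a linear combination of knot diagrams.

We use the theorem of Blair, Burke and Koytcheff~\cite{BBK} on the monoid $L_2$ of two-component string links. It states that every element has a prime decomposition, which is unique up to pure braids and the reordering of central factors. Equivalently, $L_2$ is the direct product of the infinite cyclic group of pure braids, a free commutative monoid and a free monoid.

\begin{theorem}\label{thm:functorial}
Let $R$ be an integral domain and let $\tau$ be a locally invariant rule which keeps the underlying curve. Then there is an order $\omega$ such that $\tau(c)$ is a unit multiple of $c$ when $\omega(c)=0$, and of the switched crossing when $\omega(c)=1$.

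For a classical knot $K$, the value $f_\tau(D,\chi)$ is a unit multiple of $K$ or of its mirror image. If the label is a trait, this unit is $1$.
\end{theorem}

\begin{proof}
Each of the three factors of $L_2$ has a total ordering for which left and right multiplications are strictly increasing. Hence so does $L_2$. Comparing the largest and the smallest terms of a product, we see that every unit of $R[L_2]$ is a multiple of a pure braid.

The parallel second moves show that $\tau(c)\bar\sigma$ is a unit of $R[L_2]$. So $\tau(c)$ is a unit multiple of a vertical twist with an odd number of crossings. The antiparallel moves show in the same way that it is a multiple of a horizontal twist. By Conway's classification of rational tangles, a tangle of both kinds is $\sigma$ or $\bar\sigma$. This defines $\omega(c)$.

Partners have the same $\omega$, since a clasp is not trivial. In the disc of a third move, each two strands cross once, and the sign of this crossing is an isotopy invariant of the tangle. So the move preserves $\omega$. The pattern $\omega(c_1)=\omega(c_3)\ne\omega(c_2)$ would make the tangles $\sigma_1\sigma_2^{-1}\sigma_1$ and $\sigma_2\sigma_1^{-1}\sigma_2$, or their mirror images, isotopic. But these braids are distinct. Thus $\omega$ is an order.

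On a diagram of a classical knot, $\omega$ is constant by Proposition~\ref{prop:tribe}. A trait on a classical knot depends only on the sign~\cite{Nct}, and the unit factor of a kink is $1$.
\end{proof}

Orders on the diagrams of a knot in a surface are described in~\cite{Nlt} by preorderings of the surface group. Theorem~\ref{thm:functorial} shows that, up to scalar weights, they give all functorial maps of this kind.

\subsection{Derivations}

Following~\cite{Nlt}, we regard a derivation as a rule $\tau(c)=c+\varepsilon T(c)$ over $R[\varepsilon]/(\varepsilon^2)$. Its value $d_T(D)$ is the sum, over the crossings $c$, of the diagrams in which $c$ alone is replaced with $T(c)$. Here the ring $R$ and the tangles in $T(c)\in\mathcal K_2$ are arbitrary. A \emph{long link} is a tangle with one arc and any number of closed components.

We use McCullough's theorem~\cite{McC}. Suppose that a homeomorphism of a compact orientable $3$-manifold restricts on the boundary to nonzero powers of Dehn twists about disjoint, essential, pairwise non-isotopic curves. Then each of these curves bounds a disc, or cobounds an annulus with another one of them.

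\begin{theorem}\label{thm:derivation}
For a locally invariant derivation, each tangle occurring in $T(c)$ is obtained from the crossing $c$ by tying a long link into each of its two strands. Hence for a diagram $D$ of a knot $K$,
\[
d_T(D)=K\mathbin{\#}\sum_c U(c),
\]
where $U(c)$ is a linear combination of long links which depends only on the label of $c$. If $K$ is classical and the label is a trait, then $d_T=0$.
\end{theorem}

\begin{proof}
Let $T=T(c)$, and let $T^*$ be the value at a partner. Let $\rho$ be the rotation by $\pi$ in the plane of the diagram. The coefficients of $\varepsilon$ in the parallel and the antiparallel second move give
\[
T^*=-\bar\sigma T\bar\sigma,\qquad \rho(T^*)=-(\bar\sigma\oplus T\oplus\bar\sigma).
\]
So $T$ is fixed by the bijection
\[
\Psi(S)=\sigma\cdot\rho(\bar\sigma\oplus S\oplus\bar\sigma)\cdot\sigma
\]
of the set of tangles. Thus $\Psi$ permutes the finitely many tangles occurring in $T$.

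The map $\Psi$ is induced by a mapping class of the four-punctured sphere. It acts on fractions by $F\mapsto(F-2)/(2F-3)$, which is parabolic and fixes $1$. The action of the mapping class group on fractions has a finite kernel. Hence some power of $\Psi$ is a nonzero power of the Dehn twist about the curve $C$ which separates the ends of one strand of $\sigma$ from those of the other.

So for each tangle $S$ occurring in $T$, a nonzero power of this twist extends to a homeomorphism of the ball which preserves $S$. Pass to a further power which preserves every component of $S$ with its orientation. On the boundary of the exterior of $S$, it is a product of twists about $C$ and about meridians.

The curve $C$ cannot cobound an annulus with a meridian. Otherwise it would bound a disc meeting $S$ once, and this disc would cut off a ball whose boundary meets $S$ in three points. By McCullough's theorem, $C$ therefore bounds a disc in the exterior. This disc splits $S$ into two long links, which is the first assertion.

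Let $U(c)$ be obtained from $T(c)$ by replacing each tangle with the connected sum of its two long links. The formula for $d_T$ follows. For a trait on a classical knot, $U(c)$ depends only on the sign of $c$~\cite{Nct}. It vanishes at kinks by invariance under $\Omega_1$, and so it vanishes everywhere.
\end{proof}

\section{Open questions}

\begin{enumerate}
\item Example~\ref{exa:hopf} produces a picture from the linking number. Describe the values of brackets with a virtual term on classical links. Is there such a picture for the Borromean rings?

\item Theorem~\ref{thm:main} allows virtual crossings but treats each colouring separately. Theorem~\ref{thm:planar} allows state models but no virtual crossings. Can a state model with the terms $\pone,\pe,\pv,\px$ produce a picture on a classical knot?

\item Do the theorems remain true for rules whose values are invariant, but which are not locally invariant?

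\item Does Theorem~\ref{thm:functorial} hold for arbitrary elements of $\mathcal K_2$? Our proof would need a prime decomposition theorem for tangles with closed components. Without it, we answer Question~2 of~\cite{Nlt} in the classical case only for derivations and for rules that keep the underlying curve.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BBK} R. Blair, J. Burke, R. Koytcheff, A prime decomposition theorem for the 2-string link monoid, \emph{J. Knot Theory Ramifications} 24 (2015).

\bibitem{CES} J.S. Carter, M. Elhamdadi, M. Saito, Homology theory for the set-theoretic Yang--Baxter equation and knot invariants from generalizations of quandles, \emph{Fund. Math.} 184 (2004).

\bibitem{HVW} W. Hoffer, A. Vengal, V. Winstein, The structure of biquandle brackets, \emph{J. Knot Theory Ramifications} 29 (2020).

\bibitem{IM} D.P. Ilyutko, V.O. Manturov, Picture-valued parity-biquandle bracket, \emph{J. Knot Theory Ramifications} 29 (2020).

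\bibitem{IM2} D.P. Ilyutko, V.O. Manturov, Picture-valued parity-biquandle bracket II. Examples, arXiv preprint.

\bibitem{IMN} D.P. Ilyutko, V.O. Manturov, I.M. Nikonov, Virtual knot invariants arising from parities, \emph{Banach Center Publ.} 100 (2014).

\bibitem{K} L.H. Kauffman, State models and the Jones polynomial, \emph{Topology} 26 (1987).

\bibitem{Kh} M. Khovanov, Doodle groups, \emph{Trans. Amer. Math. Soc.} 349 (1997).

\bibitem{M} V.O. Manturov, Parity in knot theory, \emph{Sb. Math.} 201 (2010).

\bibitem{McC} D. McCullough, Homeomorphisms which are Dehn twists on the boundary, \emph{Algebr. Geom. Topol.} 6 (2006).

\bibitem{NOR} S. Nelson, M.E. Orrison, V. Rivera, Quantum enhancements and biquandle brackets, \emph{J. Knot Theory Ramifications} 26 (2017).

\bibitem{NOSY} S. Nelson, K. Oshiro, A. Shimizu, Y. Yaguchi, Biquandle virtual brackets, \emph{J. Knot Theory Ramifications} 28 (2019).

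\bibitem{Nct} I. Nikonov, Crossing tribes of tangles in thickened surfaces, arXiv preprint (2021).

\bibitem{Nlt} I. Nikonov, Local transformations and functorial maps, arXiv:2301.12478.

\bibitem{P} M. Polyak, Minimal generating sets of Reidemeister moves, \emph{Quantum Topol.} 1 (2010).

\end{thebibliography}

\appendix

\section{Irreducible pictures}\label{app:basis}

A \emph{reduction} of a picture is one of the following:
\begin{itemize}
\item the removal of a circle, with the factor $\delta$;
\item the removal of a bigon;
\item in $\mathcal G_n^1$ and $\mathcal P_n^1$, the removal of a monogon.
\end{itemize}
In the planar case the circle, bigon or monogon must bound an empty disc. A picture is \emph{irreducible} if it has no reductions. The next statement is known for closed free graphs~\cite{M} and for doodles~\cite{Kh}. We recall the argument in the form that we need.

\begin{proposition}\label{prop:basis}
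Irreducible pictures form a basis of each of the modules $\mathcal G_n$, $\mathcal G_n^1$, $\mathcal P_n$, $\mathcal P_n^1$.
\end{proposition}

\begin{proof}
A reduction decreases the pair (number of vertices, number of circles) in the lexicographic order. By the diamond lemma it is enough to show that any two reductions of a picture lead to a common result. Reductions without common vertices commute. The other cases are as follows.
\begin{enumerate}
\item Two bigons with exactly one common vertex form a chain of three crossings. Either removal leaves one crossing in its place.
\item Two bigons with a common edge form a circle which crosses a strand twice. Either removal leaves the strand and a removable circle.
\item Two bigons with two common vertices and no common edge form a component made of two circles. Either removal separates the circles, and in the planar case they then bound an empty annulus.
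\item A bigon and a monogon with a common vertex reduce to a plain arc, by one step or by two.
\item Two monogons with a common vertex form a figure eight. Either removal leaves a removable circle.\qedhere
\end{enumerate}
\end{proof}

\section{States of a triangle}\label{app:triangle}

Number the six ends of a move $\Omega_3$ cyclically, so that before the move $c_1,c_2,c_3$ carry the ends $\{1,2\}$, $\{3,4\}$, $\{5,6\}$. The picture after the move is obtained by the rotation $i\mapsto i+3$, which takes each $c_i$ to $c_i'$.

A state assigns to each crossing the smoothing $o$, the smoothing $n$, or a letter $t\in\{\pv,\px\}$. The table lists all $64$ states, up to cyclic permutations of the crossings, together with the resulting pairings of the ends.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
state at $c_1,c_2,c_3$ & before the move & after the move & equation\\
\hline
$ttt$ & $(14)(25)(36)$ & $(14)(25)(36)$ & \eqref{eq:B1}\\
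$ott$ & $(15)(24)(36)$ & $(15)(24)(36)$ & \eqref{eq:B2}\\
$too$ & $(13)(26)(45)$ & $(12)(35)(46)$ & \eqref{eq:B3}\\
$nto$, $not$ & $(12)(35)(46)$ & $(13)(26)(45)$ & \eqref{eq:B3}\\
$noo$, $ntt$ & $(12)(36)(45)$ & $(12)(36)(45)$ & \eqref{eq:B4}\\
$ooo$ & $(16)(23)(45)$ & $(12)(34)(56)$ & \eqref{eq:B5}\\
$onn$, $tnn$, $nnn$ & $(12)(34)(56)$ & $(16)(23)(45)$ & \eqref{eq:B5}\\
\hline
\end{tabular}
\end{center}

\begin{proof}[Proof of Lemma~\ref{lem:third}]
By Proposition~\ref{prop:basis} we may compare the coefficients of each irreducible graph. The table gives the pairings, and it remains to follow the vertices.

In a state $ttt$ with at most one vertex, the move does not change the graph. With two or three vertices, it reverses their order on a strand. The resulting graphs occur on one side only, so their coefficients vanish. This gives~\eqref{eq:B1}.

In a state $ott$, a vertex at $c_2$ lies on the arcs $(36)$ and $(24)$ before the move, and on $(36)$ and $(15)$ after it. For $c_3$ it is the other way round. With two vertices, their order along $(36)$ is the same on both sides. This gives~\eqref{eq:B2}.

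In the states $too$, $nto$ and $not$, the graph is determined by the pairing and by the letter $t$. This gives~\eqref{eq:B3}.

The states $noo$, $n\pv\pv$ and $n\px\px$ give the same graph without vertices, the last one after a move $\Omega_2$. The states $n\pv\px$ and $n\px\pv$ give a different graph, which has a vertex. This gives~\eqref{eq:B4}.

Finally, the state $nnn$ contains a circle, and the loop in the state $\px nn$ is removed by $\Omega_1$. This gives~\eqref{eq:B5}.
\end{proof}

Suppose now that $\pv$ is not used. Then all the states are planar, and so are the reductions above. A reduced picture with at most two vertices and no loop is determined up to isotopy by its pairing. The two pictures with three vertices are not isomorphic as graphs. Each picture with a loop comes from a single state, and the same is true in the moves $\Omega_1$ and $\Omega_2$. So the invariance conditions for planar pictures coincide with those for abstract graphs, as was used in Section~\ref{sec:planar}.

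\end{document}
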